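\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HR}{H^\infty_\R}
\newcommand{\e}{\varepsilon}
\newcommand{\ov}{\overline}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[A short proof for the stable ranks of $H^\infty_\R$]{A Short Proof that the Bass and Topological Stable Ranks of $H^\infty_\R(\D)$ are Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mortini and Wick that the Bass and topological stable ranks of $H^\infty_\R(\D)$ both equal two. It consists of one stopping time construction and one explicit perturbation, and it quotes only textbook function theory. The theorems of Treil and Su\'arez on the complex algebra $H^\infty(\D)$ are not used, and neither is the maximal ideal space. The same argument also proves Su\'arez's theorem.
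\end{abstract}

\maketitle

\section{Introduction and Main Results}

Let $\mathcal A$ be a commutative unital Banach algebra, real or complex. A tuple $(a_1,\dots,a_n)$ is \textit{invertible} if its entries generate $\mathcal A$ as an ideal. An invertible tuple $(a_1,\dots,a_{n+1})$ is \textit{reducible} if $(a_1+x_1a_{n+1},\dots,a_n+x_na_{n+1})$ is invertible for suitable $x_j\in\mathcal A$. The \textit{Bass stable rank} \cite{Bass} is the first $n\geq1$ for which all invertible $(n+1)$-tuples are reducible. The \textit{topological stable rank} \cite{Rieffel} is the first $n\geq 1$ for which the invertible $n$-tuples are dense in $\mathcal A^n$.

For the algebra $H^\infty=H^\infty(\D)$ of bounded analytic functions on the unit disc, these numbers are given by two deep results.

\begin{thm}[Treil \cite{Treil}]\label{treil}
$H^\infty$ has Bass stable rank one.
\end{thm}

\begin{thm}[Su\'arez \cite{Suarez}]\label{suarez}
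$H^\infty$ has topological stable rank two.
\end{thm}

Our subject is the real algebra
$$
\HR=\HR(\D)=\{f\in H^\infty: f(\ov z)=\ov{f(z)}\text{ for all }z\in\D\},
$$
which arises in control theory. Sign changes on $(-1,1)$ prevent some of its invertible pairs from being reducible \cite{Wick}, and Treil conjectured that its Bass stable rank is two. Mortini and Wick \cite{MW} confirmed this, and they determined the topological stable rank as well.

Their proofs transfer information from $H^\infty$ to $\HR$. The direct proof for the Bass rank rests on Theorem \ref{treil}, and the proof for the topological rank rests on Theorem \ref{suarez}. Both also need a theorem of Mortini and Nicolau on Frostman shifts \cite{MN} and a description of Carleson--Newman Blaschke products through the trivial points of the maximal ideal space \cite{GIS}. The later extension to circular domains \cite{MRSW} takes the results for the disc as its starting point.

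\subsection*{Main Results}
We prove both theorems of Mortini and Wick without any of these tools.

\begin{thm}\label{bsr}
$\HR(\D)$ has Bass stable rank two.
\end{thm}

\begin{thm}\label{tsr}
$\HR(\D)$ has topological stable rank two.
\end{thm}

The idea for approximating a pair $(f,g)$ by invertible pairs is as follows. We take a region $\Omega$ on which $f$ is very small. After a small change, $g$ becomes an invertible function times a Blaschke product $B_0B_1B_2$. Here $B_0$ collects the zeros near $\partial\Omega$, the factor $B_1$ is bounded below off $\Omega$, and $B_2$ is bounded below on $\Omega$. We then replace
$$
f\quad\text{by}\quad f+\e B_2 .
$$
This changes nothing modulo $B_2$, and it makes $f$ bounded below on $\Omega$, the only place where $B_1$ can be small. What remains are two Carleson--Newman factors, which arbitrarily small perturbations take care of. Each step commutes with complex conjugation, so the real axis needs no separate treatment.

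The four lemmas we use are versions of known facts, and we prove all of them. The perturbation in Lemma \ref{perturb} is that of Su\'arez \cite[Lemma 4.3]{Suarez}, as presented in \cite{MW}; multiplying a function by its reflection is also a device of \cite{MW}. Lemma \ref{laroco} is the real form of a result of Laroco \cite{Laroco}. Lemma \ref{contour} is a weak form of Carleson's contour construction \cite{Carleson}, with an absolute constant as in Bourgain \cite{Bourgain}. Splitting off a Carleson--Newman factor along a contour is a familiar technique as well; compare \cite{GN} and \cite{Suarez}. The contribution of this note is the way these facts are combined in Proposition \ref{dense}.

\section{The Bass and Topological Stable Ranks of $H^\infty_\R(\D)$}

Norms are supremum norms, and \textit{symmetric} means invariant under $z\mapsto\ov z$. For $f,g\in H^\infty$ we write
$$
f\perp g\qquad\text{if}\qquad \inf_\D\,(|f|+|g|)>0 .
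$$
This is an open condition on $(f,g)$. It is unaffected by adding a multiple of $g$ to $f$. Moreover, $f\perp g$ and $f\perp h$ together imply $f\perp gh$.

Let $\rho(z,a)=\bigl|\frac{z-a}{1-\ov az}\bigr|$, and let $d=\operatorname{artanh}\rho$ be the hyperbolic distance. Put
$$
k(z,a)=1-\rho(z,a)^2=\frac{(1-|z|^2)(1-|a|^2)}{|1-\ov az|^2}=\frac1{\cosh^2d(z,a)} .
$$
The last expression gives $k(z,a)\leq e^{2d(z,w)}k(w,a)$.

Sequences $Z$ in $\D$ may be finite or empty and are counted with multiplicity. We denote by $B_Z$ the Blaschke product with zeros $Z$, normalized so that its first nonzero Taylor coefficient is positive. Thus $B_Z\in\HR$ when $Z$ is symmetric. Set $S_Z(z)=\sum_{a\in Z}k(z,a)$. From $1-t\leq-\log t\leq(1-t)/t$, with $t=\rho(z,a)^2$, we get
\begin{align}
|B_Z(z)|&\leq e^{-S_Z(z)/2}&&\text{for all }z\in\D,\label{upper}\\
|B_Z(z)|&\geq e^{-S_Z(z)/(2s^2)}&&\text{if }\rho(z,a)\geq s\text{ for all }a\in Z.\label{lower}
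\end{align}
We say that $Z$ is \textit{$s$-separated} if any two of its terms are at $\rho$-distance at least $s$. We call $B_Z$ a \textit{Carleson--Newman product} if
$$
M(Z):=\sup_{a\in Z}S_Z(a)<\infty .
$$

Besides inner-outer factorization, we quote the following from \cite{Garnett}.
\begin{itemize}
\item[(A)] \textit{Corona theorem} (Chapter VIII). If $f\perp g$, then $xf+yg=1$ for some $x,y\in H^\infty$. For $f,g\in\HR$ one may take $x,y\in\HR$, by averaging each with its reflection.
\item[(B)] \textit{Interpolation theorem} (VII.1.1). If $\inf_{a\in Z}|B_{Z\setminus\{a\}}(a)|>0$, then every bounded function on $Z$ extends to a function in $H^\infty$.
\item[(C)] \textit{Frostman's theorem} (II.6.4). If $\Theta$ is inner, then $\frac{\Theta-t}{1-\ov t\Theta}$ is a unimodular constant times a Blaschke product for all $t\in\D$ outside a set of logarithmic capacity zero. Such a set contains no interval.
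\item[(D)] \textit{Kernel test} (VI.3.3). The quantity $\sup_\D S_Z$ is at most an absolute constant times the Carleson norm of $\sum_{a\in Z}(1-|a|^2)\delta_a$.
\end{itemize}

\begin{lm}\label{perturb}
\textup{(a)} Let $Z$ be an $s$-separated sequence with $M(Z)\leq M$, lying in the closed upper or the closed lower half-plane. Put $\kappa=\frac12e^{-M/s^2}$. For $g\in\HR$ and $\e>0$ there is $g_1\in\HR$ with $\|g_1-g\|\leq\e$ and $|g_1|\geq\kappa\e$ on $Z\cup\ov Z$.

\textup{(b)} If $B$ is a Carleson--Newman product, then $\{g\in\HR:g\perp B\}$ is open and dense in $\HR$.
\end{lm}

\begin{proof}
(a) Let $Y=\{a\in Z:|g(a)|\geq\kappa\e\}$, $q=B_YB_{\ov Y}$ and $g_1=g+\e q$. Then $g_1\in\HR$, and $g_1=g$ on $Y$. For $a,b$ in the same half-plane we have $\rho(a,\ov b)\geq\rho(a,b)$. So for $a\in Z\setminus Y$, \eqref{lower} gives $|q(a)|\geq|B_Y(a)|^2\geq2\kappa$, and hence $|g_1(a)|\geq\kappa\e$. The bound on $\ov Z$ follows by symmetry.

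(b) Let $B=B_Z$. Each $a\in Z$ has at most $\frac43M(Z)$ terms of $Z$ at $\rho$-distance less than $\frac12$. Distributing the terms one at a time, we can therefore split $Z$ into finitely many $\frac12$-separated sequences $Z_j$, each lying in one half-plane. By (a), the $g\in\HR$ that are bounded away from zero on $Z_j$ are dense. For such $g$, \eqref{lower} and (B) provide $y\in H^\infty$ with $yg=1$ on $Z_j$. Then $B_{Z_j}$ divides $1-yg$, so $g\perp B_{Z_j}$. The set in question is thus a finite intersection of dense open sets.
\end{proof}

\begin{lm}\label{split}
For each $R>0$ there is $K=K(R)$ with the following property. Let $f\in\HR$ with $\|f\|\leq1$, let $E\subset\D$ be symmetric, and let $0<c<1$. Suppose that every point of $E$ is within hyperbolic distance $R$ of a point where $|f|\geq c$. Then $f=Af_1$, where $A,f_1\in\HR$, $A$ is a Carleson--Newman product, and $|f_1|\geq c^K$ on $E$.
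\end{lm}

\begin{proof}
Let $Z$ consist of the zeros of $f$ at hyperbolic distance less than $2R$ from $E$. Put $A=B_Z$ and $f_1=f/A$. Each $a\in Z$ is within $3R$ of a point $w$ with $|A(w)|\geq|f(w)|\geq c$. By \eqref{upper},
$$
S_Z(a)\leq e^{6R}S_Z(w)\leq 2e^{6R}\log(1/c),
$$
so $M(Z)<\infty$. For $z\in E$, the function $-\log|f_1|$ is nonnegative and harmonic on the hyperbolic disc of radius $2R$ about $z$. It is at most $\log(1/c)$ at some point within $R$ of $z$. Harnack's inequality gives $-\log|f_1(z)|\leq K\log(1/c)$.
\end{proof}

\begin{lm}\label{laroco}
The products $uB$, with $u$ invertible in $\HR$ and $B\in\HR$ a Blaschke product, are dense in $\HR$.
\end{lm}

\begin{proof}
Let $g\in\HR$ and $\eta>0$. Take the outer function $v$ with $v(0)>0$ whose modulus on $\T=\partial\D$ is $3\eta$ where $|g|<2\eta$, and $\eta$ elsewhere. Then $v\in\HR$, $\|v\|\leq3\eta$, and $|g+v|\geq\eta$ almost everywhere on $\T$. Hence $g+v=u\Theta$ with $u$ an invertible outer function and $\Theta$ inner, both in $\HR$. Now use (C) to replace $\Theta$ by $\frac{\Theta-t}{1-t\Theta}=\pm B$, with $t$ real and small.
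\end{proof}

The point of the next lemma is that $M$ does not depend on $\alpha$.

\begin{lm}\label{contour}
There are absolute constants $R,s,M>0$ with the following property. Let $f\in\HR$ with $\|f\|\leq1$, and let $0<\alpha<1$. Then there are $\beta\in(0,\alpha)$, a symmetric relatively closed set $\Omega\subset\D$, and a symmetric $s$-separated sequence $\Lambda$ with $M(\Lambda)\leq M$, such that
\begin{itemize}
\item[(i)] $|f|\leq\alpha$ on $\Omega$;
\item[(ii)] every point of $\D\setminus\Omega$ is within hyperbolic distance $R$ of a point where $|f|\geq\beta$;
\item[(iii)] every point of $\Gamma:=\D\cap\partial\Omega$ is within hyperbolic distance $R$ of a point of $\Lambda$.
\end{itemize}
\end{lm}

\begin{proof}
Consider the closed dyadic arcs $I=\{e^{2\pi i\theta}:j2^{-n}\leq\theta\leq(j+1)2^{-n}\}$, where $n\geq0$ and $0\leq j<2^n$. Write $|I|=2^{-n}$, and let $\zeta_I$ be the midpoint of $I$. Put
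$$
T(I)=\{r\zeta:\zeta\in I,\ 1-|I|\leq r\leq1-\tfrac12|I|\},\qquad z_I=(1-\tfrac34|I|)\zeta_I,
$$
and $m(I)=\max_{T(I)}|f|$. The tiles $T(I)$ form a locally finite symmetric cover of $\D$ and have disjoint interiors. There are absolute constants $R$ and $s$ such that $T(I)$ has hyperbolic diameter at most $R$ and contains the disc $\Delta_I=\{z:\rho(z,z_I)\leq s\}$. In particular the points $z_I$ are $s$-separated. By (D), there is an absolute constant $C$ such that, for any family $\mathcal F$ of dyadic arcs,
\begin{equation}\label{packing}
\sum_{I\in\mathcal F}k(z,z_I)\leq C\sup_{L\text{ dyadic}}\ \frac1{|L|}\sum_{I\in\mathcal F,\ I\subset L}|I|\qquad(z\in\D).
\end{equation}

\medskip
{\it First Step: the choice of $\beta$.} We claim that for small enough $\beta\in(0,\alpha)$ the following holds.
\begin{itemize}
\item[$(*)$] If $m(I)>\alpha$, and $I_1,\dots,I_n$ are non-overlapping dyadic subarcs of $I$ with $m(I_j)\leq\beta$, then $\sum_j|I_j|\leq\frac12|I|$.
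\end{itemize}
Let $\gamma=e^{-C/(2s^2)}$ and write $\beta=\gamma^t$. Let $b$ be the finite Blaschke product with zeros $z_{I_j}$. By \eqref{packing} and \eqref{lower}, we have $|f|\leq\gamma^t\leq|b|^t$ on each circle $\partial\Delta_{I_j}$. Also $|f|\leq1$ on $\D$ and $|b|=1$ on $\T$. The maximum principle for $\log|f|-t\log|b|$ gives $|f|\leq|b|^t$ on $\D\setminus\bigcup_j\Delta_{I_j}$.

Choose $w\in T(I)$ with $|f(w)|>\alpha$. It lies in none of the discs $\Delta_{I_j}$. Since $1-|w|^2\geq\frac12|I|$, $1-|z_{I_j}|^2\geq\frac34|I_j|$, and $|1-\ov wz_{I_j}|$ is at most a constant times $|I|$, we have $k(w,z_{I_j})\geq c_0|I_j|/|I|$ with $c_0>0$ absolute. By \eqref{upper},
$$
\alpha<|b(w)|^t\leq\exp\Bigl(-\frac{c_0t}{2|I|}\sum_j|I_j|\Bigr).
$$
So $(*)$ holds once $t\geq4c_0^{-1}\log(1/\alpha)$.

\medskip
{\it Second Step: the set $\Omega$.} Color $I$ black if $m(I)\leq\beta$ and white if $m(I)>\alpha$. In the remaining case give $I$ the color of its parent, or white if $I=\T$. Let $\Omega$ be the union of the tiles of the black arcs. It is symmetric and relatively closed. Black arcs have $m(I)\leq\alpha$ and white arcs have $m(I)>\beta$, which gives (i) and (ii).

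Call $I\neq\T$ a \textit{switch} if its color differs from that of its parent. A white switch has $m(I)>\alpha$ and a black switch has $m(I)\leq\beta$. The maximal switches strictly inside a switch $I$ have the color opposite to that of $I$. Their total length is at most $|I|$, and by $(*)$ it is at most $\frac12|I|$ if $I$ is white. The total length is therefore at least halved in every two generations of switches. Consequently the switches contained in a dyadic arc $L$ have total length at most $2(1+\frac12+\frac14+\cdots)|L|=4|L|$.

\medskip
{\it Third Step: the sequence $\Lambda$.} Let $\mathcal E(I)$ be the family of dyadic arcs $J\subset I$ that share an endpoint with $I$, including $I$ itself. Their total length is at most $3|I|$. Let $\mathcal F$ be the union of the families $\mathcal E(I)$ over all switches $I$, and let $\Lambda=\{z_J:J\in\mathcal F\}$.

An arc $J\in\mathcal F$ contained in $L$ either comes from a switch $I\subset L$, or comes from a switch $I\supset L$ and then belongs to $\mathcal E(L)$. These arcs thus have total length at most $12|L|+3|L|$. By \eqref{packing}, $M(\Lambda)\leq M:=15C$.

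Finally, a point $z\in\Gamma$ lies in the tiles of two arcs of different colors. Some switch $I$ contains exactly one of these two arcs. Hence $z$ is on the boundary of the box $\bigcup_{J\subset I}T(J)$. Within $\D$, this boundary consists of an inner arc and two radial sides, and it is covered by the tiles $T(J)$ with $J\in\mathcal E(I)$. This proves (iii).
\end{proof}

Both main theorems come from the following statement.

\begin{prop}\label{dense}
The invertible pairs are dense in $(\HR)^2$.
\end{prop}

\begin{proof}
Let $f,g\in\HR$. After scaling we may assume that $\|f\|,\|g\|\leq\frac12$. Let $0<\e<\frac14$. Take $R,s,M$ from Lemma \ref{contour} and $K=K(R)$ from Lemma \ref{split}, and put
$$
\kappa=\tfrac12e^{-M/s^2},\qquad c=(\kappa\e/2)^K,\qquad\alpha=\e c/2 .
$$
Lemma \ref{contour}, applied to $f$ and this $\alpha$, provides $\beta$, $\Omega$, $\Gamma$ and $\Lambda$.

\medskip
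{\it Step 1: factorization.} By (ii) and Lemma \ref{split}, we have $f=Af_1$ with $A$ a Carleson--Newman product and $|f_1|\geq\beta^K$ off $\Omega$.

Apply Lemma \ref{perturb}(a) to $g$ and the part of $\Lambda$ in the closed upper half-plane. Then use Lemma \ref{laroco} to approximate the result within $\kappa\e/2$. We obtain an invertible $u\in\HR$ and a Blaschke product $B\in\HR$ with
$$
\|uB-g\|\leq2\e,\qquad|uB|\geq\kappa\e/2\ \text{ on }\Lambda .
$$
Since $\|u\|=\|uB\|\leq1$, also $|B|\geq\kappa\e/2$ on $\Lambda$. By (iii) and Lemma \ref{split}, we have $B=B_0B'$ with $B_0$ a Carleson--Newman product and $|B'|\geq c$ on $\Gamma$. Write the Blaschke product $B'$ as $B_1B_2$, where $B_1$ has the zeros that lie in $\Omega$ and $B_2$ has the others. All these factors belong to $\HR$, and
\begin{equation}\label{key}
|B_1|\geq c\ \text{ off }\Omega,\qquad|B_2|\geq c\ \text{ on }\Omega .
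\end{equation}
Indeed, any finite subproduct of $B'$ has modulus at least $c$ on $\Gamma\cup\T$. Apply the minimum principle on $\D\setminus\Omega$ to the finite subproducts of $B_1$, and on the interior of $\Omega$ to those of $B_2$, and pass to the limit.

\medskip
{\it Step 2: the main perturbation.} By (i) and \eqref{key}, we have $|f+\e B_2|\geq\e c-\alpha=\e c/2$ on $\Omega$. So $B_2$ and $f+\e B_2$ are bounded below on $\Omega$, while $f_1$ and $B_1$ are bounded below off $\Omega$. Therefore
\begin{equation}\label{main}
f_1\perp B_2\qquad\text{and}\qquad(f+\e B_2)\perp B_1 .
\end{equation}

\medskip
{\it Step 3: the factors $A$ and $B_0$.} By Lemma \ref{perturb}(b), choose $h\in\HR$ with $A\perp h$ and $\|h-B_2\|<\e$, so close to $B_2$ that \eqref{main} still holds with $h$ in place of $B_2$. Then $f=Af_1\perp h$, and hence $(f+\e h)\perp B_1h$.

By the same lemma, choose $F\in\HR$ with $F\perp B_0$ and $\|F-(f+\e h)\|<\e$, so close to $f+\e h$ that $F\perp B_1h$. Put $G=uB_0B_1h$. Then $F\perp G$, so $(F,G)$ is invertible by (A). Finally,
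$$
\|F-f\|\leq\e+\e\|h\|\leq3\e,\qquad\|G-g\|\leq\|h-B_2\|+\|uB-g\|\leq3\e .\qedhere
$$
\end{proof}

The remaining deductions are standard (see \cite{Rieffel}, \cite{MW}); we include them for completeness.

\subsection*{The Bass Stable Rank of $H^\infty_\R(\D)$}

\begin{proof}[Proof of Theorem \ref{bsr}]
The pair $(z,1-z^2)$ is invertible. For any $h\in\HR$, the function $z+h(1-z^2)$ is real on $(-1,1)$ and tends to $\pm1$ at $\pm1$, so it has a zero. The pair is thus not reducible, and the rank exceeds one.

Now suppose that $xf+yg+th=1$ in $\HR$. By Proposition \ref{dense}, there is an invertible pair $(x_1,y_1)$ so close to $(x,y)$ that $v=x_1f+y_1g+th$ is invertible. Write $t=px_1+qy_1$ with $p,q\in\HR$. Then $v=x_1(f+ph)+y_1(g+qh)$, so $(f,g,h)$ is reducible.
\end{proof}

\subsection*{The Topological Stable Rank of $H^\infty_\R(\D)$}

\begin{proof}[Proof of Theorem \ref{tsr}]
Proposition \ref{dense} shows that the rank is at most two. It is not one, because by Rouch\'e's theorem every function within $\frac12$ of $z$ has a zero in $\D$.
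\end{proof}

\section{Bass and Topological Stable Ranks of $A_\R(\D)$}

Let $A_\R(\D)$ consist of the functions in $\HR$ that extend continuously to the closed disc. The dilation argument of \cite{MW} carries the result over to this algebra.

\begin{cor}[Rupp and Sasane \cite{RS}]
Both stable ranks of $A_\R(\D)$ equal two.
\end{cor}

\begin{proof}
Write $f_r(z)=f(rz)$ for $0<r<1$. Given $f,g\in A_\R(\D)$, take a nearby invertible pair $(F,G)$ in $\HR$. Dilating its Bezout equation shows that $(F_r,G_r)$ is invertible in $A_\R(\D)$. We have $\|F_r-f\|\leq\|F-f\|+\|f_r-f\|$, and likewise for $G_r$. Letting $r\to1$, we see that invertible pairs are dense in $A_\R(\D)^2$. The two preceding proofs now apply unchanged.
\end{proof}

\section{Concluding Remarks}

Symmetry called for an adjustment in only two places: the reflected factor $B_{\ov Y}$ in Lemma \ref{perturb}, and the real parameter $t$ in Lemma \ref{laroco}. If we drop all symmetry requirements and take $q=B_Y$, Section 2 becomes a proof of Theorem \ref{suarez}. The real theorem is therefore no harder to prove than the complex one, from which it was originally deduced.

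\begin{thebibliography}{99}

\bibitem{Bass} H. Bass, \emph{$K$-theory and stable algebra}, Publ. Math. IH\'ES \textbf{22} (1964), 5--60.

\bibitem{Bourgain} J. Bourgain, \emph{On finitely generated closed ideals in $H^\infty(D)$}, Ann. Inst. Fourier \textbf{35} (1985), no.~4, 163--174.

\bibitem{Carleson} L. Carleson, \emph{Interpolations by bounded analytic functions and the corona problem}, Ann. of Math. \textbf{76} (1962), 547--559.

\bibitem{Garnett} J. B. Garnett, \emph{Bounded Analytic Functions}, Academic Press, New York, 1981.

\bibitem{GN} J. Garnett and A. Nicolau, \emph{Interpolating Blaschke products generate $H^\infty$}, Pacific J. Math. \textbf{173} (1996), 501--510.

\bibitem{GIS} C. Guillory, K. Izuchi and D. Sarason, \emph{Interpolating Blaschke products and division in Douglas algebras}, Proc. Roy. Irish Acad. Sect. A \textbf{84} (1984), 1--7.

\bibitem{Laroco} L. A. Laroco, \emph{Stable rank and approximation theorems in $H^\infty$}, Trans. Amer. Math. Soc. \textbf{327} (1991), 815--832.

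\bibitem{MN} R. Mortini and A. Nicolau, \emph{Frostman shifts of inner functions}, J. Anal. Math. \textbf{92} (2004), 285--326.

\bibitem{MRSW} R. Mortini, R. Rupp, A. Sasane and B. D. Wick, \emph{Topological stable rank of $H^\infty(\Omega)$ for circular domains $\Omega$}, arXiv:0909.2533.

\bibitem{MW} R. Mortini and B. D. Wick, \emph{The Bass and topological stable ranks of $H^\infty_\R(\D)$ and $A_\R(\D)$}, J. Reine Angew. Math. \textbf{636} (2009), 175--191; arXiv:0806.3109.

\bibitem{Rieffel} M. A. Rieffel, \emph{Dimension and stable rank in the $K$-theory of $C^*$-algebras}, Proc. London Math. Soc. \textbf{46} (1983), 301--333.

\bibitem{RS} R. Rupp and A. Sasane, \emph{On the stable rank and reducibility in algebras of real symmetric functions}, Math. Nachr. \textbf{283} (2010), 1194--1206.

\bibitem{Suarez} D. Su\'arez, \emph{Trivial Gleason parts and the topological stable rank of $H^\infty$}, Amer. J. Math. \textbf{118} (1996), 879--904.

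\bibitem{Treil} S. Treil, \emph{The stable rank of the algebra $H^\infty$ equals 1}, J. Funct. Anal. \textbf{109} (1992), 130--154.

\bibitem{Wick} B. D. Wick, \emph{Stabilization in $H^\infty_\R(\D)$}, arXiv:0809.1573.

\end{thebibliography}

\end{document}
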